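\documentclass{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\begin{document}

\title{Sobering arcs and the Liouville flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Goodman's theorem that an open book is overtwisted exactly when it is stably equivalent to one with a sobering arc. From a sobering arc, or from any arc that the monodromy moves to the left, we write down a Legendrian knot meeting each page once. With its contact framing this knot is isotopic to a zero-framed meridian of the binding, so it bounds an overtwisted disk. The construction needs no convex surfaces, open book foliations or Bennequin inequality.
\end{abstract}

\maketitle

\section{Introduction}

Contact structures on a closed oriented three-manifold (here always positive and cooriented) come in two kinds. A structure is \emph{overtwisted} if some embedded disk has Legendrian boundary and induces the contact framing on it. Otherwise it is \emph{tight}.

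An open book $(\Sigma,\phi)$ consists of a surface with boundary and a diffeomorphism of it, the monodromy. It determines a closed three-manifold. By work of Thurston and Winkelnkemper \cite{TW} and Giroux \cite{Gi}, it also determines a compatible contact structure, up to isotopy.

\begin{defn}
We call the open book \emph{overtwisted} when this contact structure is overtwisted.
\end{defn}

How can this property be seen in the monodromy? Goodman \cite{Go} answered by comparing a properly embedded arc with its image. He called the arc \emph{sobering} when the two meet in a certain way (Definition \ref{def:sober}), and he proved the following.

\begin{thm}[Goodman]\label{main}
The overtwisted open books are exactly those that are stably equivalent to an open book containing a sobering arc.
\end{thm}

Most of the work lies in showing that a sobering arc forces overtwisting. Goodman resolves the double points of the suspension of the arc. He makes the boundary of the resulting surface Legendrian by folding and Legendrian realization, and then contradicts the Bennequin inequality.

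Honda, Kazez and Mati\'c \cite{HKM} showed that it is enough for $\phi$ to move one arc to the left. They join the arc to its image by a chain of successively disjoint arcs and apply bypass theory. Ito and Kawamuro \cite{IK} use the same chain to build a transverse overtwisted disk, which the theory of open book foliations converts into a genuine one. Feller, Lewark and Orbegozo Rodriguez \cite{FLO}, in an argument they compare to one of Wand, stabilize until they have an arc with interior disjoint from its image, and then apply Goodman's construction.

Each of these proofs first gets control of the intersections between arcs, and then passes to contact geometry through convex surfaces or open book foliations. The proof given here needs neither step. In the universal cover of $\Sigma$ we swing the image of the arc back to the arc, holding one end fixed while the other travels along the boundary of a disk made of Weinstein handles. When this motion is spread over the pages, the free end traces a knot. The Liouville flow pushes the knot to a position where it is Legendrian, and sliding it down the swinging arcs takes it to a meridian of the binding. The arcs may cross themselves in $\Sigma$. This does no harm, because a curve that meets every page once is automatically embedded.

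Several ingredients are borrowed. The description of veering in the universal cover is taken from \cite{HKM}. Moving an arc about a fixed endpoint as the page turns is the idea of \cite{IK}. It also appears in the work of Brand, Gay and Licata \cite{BGL}, who find an overtwisted disk transverse to the pages when the open book has a Morse diagram with a ``left-veering handle''. Giving the pages infinite area follows Giroux \cite{Gi2}. What is new, as far as we know, is the use of immersed arcs and the explicit Legendrian knot. For the converse implication we claim nothing new: it is Goodman's brief deduction from the theorems of Eliashberg and Giroux.

Section \ref{background} fixes conventions and states the results we quote. Section \ref{arcs} shows that a sobering arc gives an overtwisted disk. Section \ref{special} treats the negative Hopf band, and Section \ref{criterion} completes the proof of Theorem \ref{main}.

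\section{Background}\label{background}

\subsection{Open books}

Throughout, $\Sigma$ is a compact connected oriented surface with nonempty boundary, and $\phi$ is a diffeomorphism equal to the identity near $\partial\Sigma$. Attach cylindrical ends to form
$\widehat\Sigma=\Sigma\cup([1,\infty)\times\partial\Sigma)$,
with coordinates $(\rho,\theta)$ on each end, and extend $\phi$ by the identity. The manifold $M$ of the open book is obtained from the mapping torus
\[
\widehat\Sigma\times[0,1]\,/\,(x,1)\sim(\phi(x),0)
\]
by adding one circle for each end. Let $t$ be the coordinate on $[0,1]$ and put $r=\rho^{-1/2}$. Then $(r,2\pi t)$ are polar coordinates on the meridian disks of a solid torus, whose core $r=0$ is the added circle. These circles form the \emph{binding}, and the surfaces $\widehat\Sigma\times\{t\}$ are the \emph{pages}.

The \emph{Hopf bands} $H^+$ and $H^-$ are the open books on $S^3$ given by a right-handed and a left-handed Dehn twist of an annulus. A \emph{stabilization} is a Murasugi sum with $H^+$: attach a band to $\Sigma$, and compose $\phi$ with a right-handed twist about a simple closed curve running once over the band. \emph{Stable equivalence} is generated by stabilization together with isotopy and conjugation of the monodromy. We write $B*H^-$ for the boundary connected sum of an open book $B$ with $H^-$, each monodromy acting on its own summand.

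\subsection{Framed sections}\label{sections}

A \emph{framed section} is a continuous path $(x(t),v(t))$, $0\le t\le1$, of nonzero tangent vectors to $\widehat\Sigma$, such that $d\phi$ carries $(x(1),v(1))$ to $(x(0),v(0))$. In other words, it is a section of the bundle over $S^1$ whose fibers are the nonzero vectors tangent to the pages.

If this section is smooth, the graph of $x$ is an embedded knot in $M$, since it meets each page once, and $v$ frames it. A homotopy between smooth sections can be made smooth, and is then an isotopy of framed knots.

For example, let $\nu$ be an inward pointing vector at $p\in\partial\Sigma$. The constant section $(p,\nu)$ is a meridian of the binding, framed by its meridian disk.

\subsection{Contact structures}

A \emph{Liouville form} on $\Sigma$ is a one-form $\lambda$ with $d\lambda>0$ which is positive on the oriented boundary. Choosing $\theta$ so that $\lambda|_{\partial\Sigma}=d\theta$, we extend it to $\widehat\Sigma$ as $\rho\,d\theta$. The vector field $X$ defined by $\iota_Xd\lambda=\lambda$ equals $\rho\,\partial_\rho$ on the ends. For $k\ge1$ let $\psi_k$ be its flow for time $\log k$. Then
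\[
\psi_k^*\lambda=k\lambda,\qquad \psi_k(\partial\Sigma)=\{\rho=k\}.
\]

A contact structure is \emph{compatible} with an open book if it has a contact form which is positive on the binding and whose differential is positive on the pages. (For the equivalence with the definition by plane fields approaching the pages, see \cite[Section 3]{Et}.) We need the construction of \cite{TW} in the following form.

\begin{lem}\label{model}
Let $\lambda$ be a Liouville form, let $\chi\colon[0,1]\to[0,1]$ be a smooth function equal to $0$ near $0$ and to $1$ near $1$, and put $\lambda_t=(1-\chi(t))\lambda+\chi(t)\phi^*\lambda$. For all large $K$, the kernel of
\[
\eta=K\,dt+\lambda_t
\]
extends over the binding to a contact structure compatible with $(\Sigma,\phi)$.
\end{lem}

\begin{proof}
The form descends to the mapping torus, each $d\lambda_t$ is positive, and
\[
\eta\wedge d\eta=dt\wedge(K\,d\lambda_t+\dot\lambda_t\wedge\lambda_t).
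\]
Since $\dot\lambda_t$ has compact support, this is positive for large $K$.

On the ends $\eta=K\,dt+\rho\,d\theta$. Choose a positive function $f$ that equals $1$ on $\Sigma$ and depends only on $\rho$ on the ends, with $(\rho f)'>0$ and with $f=3/(1+\rho)$ for large $\rho$. Then $d(f\eta)$ is positive on the pages. Near the binding $f\eta=3(d\theta+Kr^2dt)/(1+r^2)$, which is a smooth contact form, positive on the binding.
\end{proof}

\subsection{Quoted results}\label{quoted}

The contact structure compatible with an open book $B$ is unique up to isotopy \cite{Gi}, and we denote it by $\xi_B$. The remaining results of this subsection are used only in Section \ref{criterion}.

\begin{thm}[Eliashberg \cite{El}]\label{eliashberg}
On a closed oriented three-manifold, each homotopy class of cooriented plane fields contains an overtwisted contact structure, and only one up to isotopy.
\end{thm}

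\begin{thm}[Giroux \cite{Gi}; see also \cite{BHH}]\label{giroux}
Every contact structure on a closed three-manifold is compatible with some open book. Two open books are stably equivalent if and only if their contact manifolds are isomorphic.
\end{thm}

We also use two facts about connected sums. First, $\xi_{B*H^-}=\xi_B\#\xi_{H^-}$ \cite{To}. Second, connected sum with a fixed plane field on $S^3$ acts on the homotopy classes of plane fields on $M$ as an element of the group $\pi_3(S^2)$ (see \cite{GG}). In particular it permutes these classes.

\section{Sobering arcs}\label{arcs}

Let $\alpha\subset\Sigma$ be a properly embedded arc, oriented from $p$ to $q$. Isotope $\phi(\alpha)$, fixing its endpoints, to an arc $\beta$ that meets $\alpha$ transversely (also at the endpoints) and in as few points as possible. Orient $\beta$ from $q$ to $p$. A point of $\alpha\cap\beta$ has sign $+1$ if the tangent vectors $(T_\alpha,T_\beta)$ form a positive basis there, and sign $-1$ otherwise. Reversing $\alpha$ reverses $\beta$ too, so it does not change the signs.

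\begin{defn}[\cite{Go}]\label{def:sober}
Let $i_{geom}$ be the number of interior points of $\alpha\cap\beta$, let $i_{alg}$ be the sum of their signs, and let $i_\partial$ be half the sum of the signs at $p$ and $q$. The arc $\alpha$ is \emph{sobering} if it is not isotopic to $\phi(\alpha)$ relative to its endpoints and
\[
i_{alg}+i_{geom}+i_\partial\le0.
\]
\end{defn}

We need only one consequence of this condition. Lift $\alpha$ to an arc $\tilde\alpha$ from $\tilde p$ to $\tilde q$ in the universal cover $\widetilde\Sigma$, and let $\tilde\phi$ be the lift of $\phi$ that fixes $\tilde p$. The arc $\tilde\alpha$ cuts $\widetilde\Sigma$ into a left and a right side. Following \cite{HKM}, we say that $\phi$ \emph{moves $\alpha$ to the left} if $\tilde\phi(\tilde q)$ is different from $\tilde q$ and lies on the left side.

\begin{lem}\label{left}
A sobering arc, suitably oriented, is moved to the left.
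\end{lem}

\begin{proof}
Since $i_{alg}+i_{geom}\ge0$ we have $i_\partial\le0$, so some endpoint has sign $-1$. Orient $\alpha$ to start there. The sign says that $\beta$, traversed from $p$, sets out on the left of $\alpha$.

The lift of $\beta$ from $\tilde p$ ends at $\tilde\phi(\tilde q)$, and it never meets $\tilde\alpha$ again. Indeed, if it ended at $\tilde q$, then $\alpha$ and $\beta$ would be homotopic relative to their endpoints, hence isotopic. If it met the interior of $\tilde\alpha$, there would be a bigon, and the usual innermost disk argument would reduce $\alpha\cap\beta$ (see \cite[Section 1.2]{FM}). So the lift stays on the left.
\end{proof}

\begin{thm}\label{sufficient}
If $\phi$ moves some arc to the left, and in particular if there is a sobering arc, then $(\Sigma,\phi)$ is overtwisted.
\end{thm}

We will first find a suitable loop in $\Sigma$, and then lift it to a Legendrian knot. Fix an arc $\alpha$ that is moved to the left.

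\begin{lem}\label{loop}
There are a Liouville form $\lambda$ on $\Sigma$ and a smooth path $c\colon[0,1]\to\Sigma$ from $q$ to $q$ such that:
\begin{enumerate}
\item $c(t)\in\partial\Sigma$ for $t$ near $0$ and near $1$;
\item $\lambda(c'(t))=-1$ for all $t$;
\item the framed section $(c,c')$ is homotopic to the constant section $(p,\nu)$.
\end{enumerate}
\end{lem}

Note that (1) and (2) give $c'(0)=c'(1)$, so $(c,c')$ is indeed a smooth framed section.

\begin{proof}
\emph{The form.} Write $\Sigma$ as a disk $P$ with bands attached. We take $\lambda$ to be a Liouville form that is positive on $\partial P$ as well as on $\partial\Sigma$, as given by Weinstein's handle construction \cite{We}.

Explicitly, identify each band with $[-1,1]^2$, attached along $x=\pm1$, and set $\lambda=-x\,dy-2y\,dx$ on it. Then $d\lambda=dx\wedge dy$. Moreover $\lambda$ is positive on the sides $y=\pm1$, oriented as parts of $\partial\Sigma$, and on the sides $x=\pm1$, oriented as parts of $\partial P$. Extend $\lambda$ to a neighborhood of $\partial P$, keeping $d\lambda>0$ and keeping $\lambda$ positive along $\partial P$. Since $\int_{\partial P}\lambda>0$, it extends over $P$ as a primitive of an area form. We also write $\lambda$ for its lift to $\widetilde\Sigma$.

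\emph{The path.} The surface $\widetilde\Sigma$ is a tree of copies of $P$ joined by bands. Let $R$ be the union of the copies of $P$ in a finite subtree and the bands between them. Take the subtree so large that $\tilde\alpha\cup\tilde\phi(\tilde\alpha)$ lies in $R$ and misses all other bands. Then $R$ is a closed disk, and $\tilde\alpha$ and $\tilde\phi(\tilde\alpha)$ are proper arcs in it.

The boundary of $R$ consists of pieces of $\partial\widetilde\Sigma$ and sides of copies of $P$, so $\lambda$ is positive on it. This remains true after we round the corners of $R$ in small neighborhoods disjoint from the two arcs.

On the left of $\tilde\alpha$, the oriented boundary $\partial R$ runs from $\tilde q$ to $\tilde p$, and by hypothesis it passes through $\tilde\phi(\tilde q)$ on the way. Let $\tilde c$ run backwards along $\partial R$ from $\tilde\phi(\tilde q)$ to $\tilde q$. It misses $\tilde p$, and $\lambda(\tilde c\,')<0$. Multiply $\lambda$ by a positive constant so that $\int_{\tilde c}\lambda=-1$, and parametrize $\tilde c$ so that $\lambda(\tilde c\,')=-1$. Its projection $c$ to $\Sigma$ satisfies (1) and (2).

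\emph{The homotopy.} There is a smooth family of proper arcs $\tilde a_t\colon[0,1]\to R$, transverse to $\partial R$, with
\[
\tilde a_t(0)=\tilde p,\qquad \tilde a_t(1)=\tilde c(t),\qquad
\tilde a_0=\tilde\phi\circ\tilde\alpha,\qquad \tilde a_1=\tilde\alpha .
\]
To get it, slide the end of $\tilde\phi\circ\tilde\alpha$ along $\tilde c$ by an isotopy of $R$ fixing $\tilde p$. The final arc has the same endpoints as $\tilde\alpha$. Since $R$ is a disk, a second isotopy, fixing $\partial R$, carries it to $\tilde\alpha$. Compose the two isotopies.

The projections $a_t$ of these arcs to $\Sigma$ are immersions, and $a_0=\phi\circ a_1$. Hence for each $s\in[0,1]$,
\[
t\longmapsto\bigl(a_t(s),\,\partial_sa_t(s)\bigr)
\]
is a framed section, and it depends continuously on $s$. At $s=0$ it consists of inward pointing vectors at $p$. At $s=1$ it consists of vectors along $c$ that are transverse to $c'$. Linear interpolation of the vectors deforms the first to $(p,\nu)$ and the second to $(c,c')$. The matching condition persists during these interpolations because $\phi$ is the identity near $p$ and $q$. This proves (3).
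\end{proof}

\begin{proof}[Proof of Theorem \ref{sufficient}]
Take $\lambda$ and $c$ from Lemma \ref{loop}, and choose $\delta\in(0,1)$ with $c([1-\delta,1])\subset\partial\Sigma$. Apply Lemma \ref{model} with a function $\chi$ that vanishes on $[0,1-\delta]$. We obtain $K\ge1$ and a compatible contact structure $\xi$, equal to the kernel of $\eta=K\,dt+\lambda_t$ away from the binding. With this same $K$, put
\[
\gamma=\psi_K\circ c,\qquad L=\{(\gamma(t),t):0\le t\le1\}.
\]
For $t$ near $0$ and $1$, the path $\gamma$ runs along a circle $\rho=K$ with $\theta'=-1$. So $L$ closes up to a smooth knot.

At the point $\gamma(t)$ we have $\lambda_t=\lambda$. For $t\le1-\delta$ this is because $\chi(t)=0$. For $t\ge1-\delta$ it is because $\gamma(t)$ lies in an end, where $\phi$ is the identity. Therefore $\lambda_t(\gamma')=\lambda(\gamma')=K\lambda(c')=-K$, and
\[
\eta(\partial_t+\gamma')=0,\qquad \eta(\gamma')=-K\neq0 .
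\]
The first equation says that $L$ is Legendrian. The second says that the vector $\gamma'$, tangent to the page, is transverse to $\xi$. So the framed section $(\gamma,\gamma')$ is $L$ with its contact framing.

The paths $\psi_k\circ c$ for $1\le k\le K$, framed by their velocities, give a homotopy of framed sections from $(c,c')$ to $(\gamma,\gamma')$. By Lemma \ref{loop}(3) and Section \ref{sections}, $L$ with its contact framing is isotopic to a meridian of the binding framed by its meridian disk. Extend this isotopy to $M$. It carries the meridian disk to an embedded disk that is bounded by $L$ and induces the contact framing. Thus $\xi$ is overtwisted.
\end{proof}

\section{A special case}\label{special}

The simplest sobering arc crosses the annulus of $H^-$. Here $\widetilde\Sigma$ is a strip, and $\tilde\phi$ shifts the far edge one period to the left. The path $c$ makes one backward circuit of a boundary circle, and $L$ lies on a torus around the corresponding binding component. As Goodman observed, this arc survives in a sum.

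\begin{lem}\label{hopf}
For every open book $B$, the open book $B*H^-$ has a sobering arc.
\end{lem}

\begin{proof}
Let $\alpha$ cross the annulus, away from the region where the sum is made. The monodromy of $B$ is supported away from the annulus, so $\alpha$ is affected only by the left-handed twist. Its image can be drawn with interior disjoint from $\alpha$, turning left at both ends. Hence $i_{alg}=i_{geom}=0$ and $i_\partial=-1$.

The arc and its image together form a loop homotopic to the core of the annulus. The core crosses $\alpha$ exactly once, so it is not null-homologous. Hence $\alpha$ is not isotopic to its image.
\end{proof}

\section{A criterion for overtwisting}\label{criterion}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that $B$ is stably equivalent to an open book with a sobering arc. That open book is overtwisted by Theorem \ref{sufficient}, and so $B$ is overtwisted by Theorem \ref{giroux}.

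For the converse we follow \cite{Go}. Let $B$ be an overtwisted open book on $M$. Connected sum with $\xi_{H^-}$ permutes the homotopy classes of plane fields, and every class contains a contact structure. So there is a contact structure $\zeta$ on $M$ such that $\zeta\#\xi_{H^-}$ is homotopic to $\xi_B$. Let $C$ be an open book compatible with $\zeta$.

The open book $C*H^-$ has a sobering arc by Lemma \ref{hopf}. Its contact structure $\zeta\#\xi_{H^-}$ is therefore overtwisted by Theorem \ref{sufficient}, and hence isotopic to $\xi_B$ by Theorem \ref{eliashberg}. By Theorem \ref{giroux}, $B$ is stably equivalent to $C*H^-$.
\end{proof}

\end{document}
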